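\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{nonexample}[thm]{Non-example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Set}{\mathsf{Set}}
\newcommand{\Id}{\mathsf{Id}}
\newcommand{\Maybe}{\mathsf{Maybe}}
\newcommand{\Comm}{\mathsf{Comm}}
\newcommand{\Idem}{\mathsf{Idem}}
\newcommand{\fix}{\mathsf{fix}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\NN}{\mathbb{N}}

\begin{document}

\title{Representable signatures and a converse of Lambek's Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

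\begin{abstract}
Ahrens, Hirschowitz, Lafont, and Maggesi specify languages with variable binding by signatures which assign a module to each monad on sets. Such a signature is called representable when it has an initial model, and they prove that quotients of algebraic signatures are representable.

We give a necessary and sufficient condition for an arbitrary signature to be representable. It implies that all subquotients of infinitary algebraic signatures are representable, also in the presence of equations. These belong to a class of representable signatures which is closed under limits, colimits, subsignatures, quotients, and composition.

For signatures which preserve binary intersections, with no assumption of size, continuity, or strength, we prove a converse of Lambek's Lemma: an initial model exists exactly when some model has no confusion, and it is the least submodel of any such model. For arbitrary signatures this converse is false.

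Finally, we answer a question left open by the above authors: representable signatures are closed neither under binary coproducts nor under coequalizers.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Initial Semantics beyond presentable signatures}

In Initial Semantics, a language is specified by a signature, and its syntax is defined as the initial model of that signature. The basic problem is then to find out which signatures have an initial model.

We study this problem for the signatures of Ahrens, Hirschowitz, Lafont, and Maggesi \cite{AHLM21}. There, a signature $\Sigma$ assigns an $R$-module $\Sigma(R)$ to each monad $R$ on $\Set$, a model is a monad $R$ with a module morphism $\Sigma(R)\to R$, and $\Sigma$ is \emph{representable} if it has an initial model. Their main theorem \cite[Theorem~6.3]{AHLM21} says that \emph{presentable} signatures, the quotients of finitary algebraic signatures, are representable. This condition is not necessary. It excludes infinitary operations, and also finitary operations whose arguments must satisfy a side condition such as idempotence.

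We prove three main results.
\begin{enumerate}
\item Call a term of a model \emph{essential} if it lies in the image of every morphism into that model. A signature is representable if and only if, for each set of variables, the number of essential terms is bounded independently of the model (Theorem~\ref{thm:criterion}). No hypothesis is made on the signature.
\item Every \emph{subpresentable} signature is representable, and still has an initial model when equations between terms are imposed (Theorem~\ref{thm:subpres} and Corollary~\ref{cor:equations}). Subpresentable signatures strictly include the presentable ones. They are closed under small limits and colimits, subsignatures, quotients, binding of any set of variables, and composition.
\item A \emph{separated} signature, for instance one which preserves binary intersections, is representable if and only if it has a model $R$ for which $\Id+\Sigma(R)\to R$ is injective. The least submodel of $R$ is then initial (Theorem~\ref{thm:lambek}).
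\end{enumerate}
The first result is the most general one, but its condition refers to all models. The third one reduces the problem to a single model, and most of the work goes into its proof. Its hypothesis cannot be dropped (Non-example~\ref{nex:lambek}).

In \cite[Remark~5.10]{AHLM21}, it is left open whether colimits, or just binary coproducts, of representable signatures are representable. We show that adding one constant can destroy representability (Non-example~\ref{nex:coproduct}).

\subsection{Foundations}

We work in set theory with the axiom of choice and one universe, as in \cite{MacLane}. The category $\Set$ consists of the small sets, and sets and cardinals are small unless we say otherwise. In contrast with \cite{AHLM21}, where the main theorem is computer-checked and avoids choice, our proofs are classical and have not been formalised.

\subsection{Related work}

Apart from presentability, the main source of initial models has been the notion of pointed strength, following Fiore, Plotkin, and Turi \cite{FPT99}; see \cite{HM12} for its relation with modules. Lamiaux and Ahrens \cite{LA25} prove an initiality theorem for $\omega$-cocontinuous signatures with strength on suitable monoidal categories, and point out that no general initiality theorem is available for signatures defined by modules. Ahrens, Lafont, and Lamiaux \cite{ALL25} compare models across monoidal categories. We only treat monads on $\Set$, but we require neither a strength nor the preservation of any colimit. Preservation of suitable colimits is also what drives the transfinite constructions of Kelly \cite{Kelly80} and of Fiore and Hur \cite{FH09}.

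Equations are treated in \cite[Section~4.4]{AHLM19}, where an initial model is obtained when the signature is algebraic and the sources of the equations preserve surjections. Corollary~\ref{cor:equations} weakens the first assumption and removes the second.

The proof of Theorem~\ref{thm:criterion} adapts Freyd's construction of an initial object \cite[Section~V.6]{MacLane}. The difference is that we assume no solution set, only a separate bound for each set of variables.

Theorem~\ref{thm:lambek} is modelled on the Initial Algebra Theorem of Trnkov\'a, Ad\'amek, Koubek, and Reiterman \cite{TAKR75,AMM21}: on a suitable category, an endofunctor which preserves monomorphisms and has a pre-fixed point has an initial algebra. That theorem does not apply here. Indeed, $\Id+\Sigma(R)$ has no monad structure in general, so $R\mapsto\Id+\Sigma(R)$ cannot be iterated. We borrow from its proof the use of a monotone operator on subobjects, and our last step is in the style of Tait's computability method \cite{Tait67}. The slogan ``no junk, no confusion'' comes from algebraic specification \cite{MG85}, and ideal monads are taken from \cite{GU04}.

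That coproducts of monads can fail to exist for reasons of size is well known, see \cite{AMBL12}. Our non-examples likewise end with Cantor's theorem, as does \cite[Non-example~5.5]{AHLM21}.

\subsection{Organisation of the paper}

Section~\ref{s:models} fixes notation and introduces submodels. Section~\ref{s:syntax} characterises representable signatures and settles the question about colimits. Subpresentable signatures are introduced in Section~\ref{s:subpres}, and their representability is proved in Section~\ref{s:proof-subpres}. The converse of Lambek's Lemma is stated in Section~\ref{s:lambek} and proved in Section~\ref{s:proof-lambek}. Examples are collected in Section~\ref{s:examples}.

\section{Categories of models}
\label{s:models}

\subsection{Modules, signatures, and models}

We recall the definitions of \cite{AHLM21}, written in terms of substitution. For a monad $R$ on $\Set$, the elements of $R(X)$ are called \emph{terms over $X$}, and those in the image of the unit $\eta$ are called \emph{variables}. For $t\in R(Y)$ and $\sigma\colon Y\to R(X)$, we write $t[\sigma]\in R(X)$ for the result of substitution.

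An \emph{$R$-module} is a functor $M\colon\Set\to\Set$ with operations $m\mapsto m[\sigma]$ from $M(Y)$ to $M(X)$, for $\sigma\colon Y\to R(X)$, such that
\[
 m[\eta\circ g]=M(g)(m),\qquad m[\sigma][\theta]=m\bigl[y\mapsto\sigma(y)[\theta]\bigr].
\]
We call $M(g)$ \emph{renaming} along the map $g$. A natural transformation between modules is \emph{linear} if it commutes with substitution. Injectivity and surjectivity of natural transformations are always meant pointwise.

A \emph{signature} $\Sigma$ assigns an $R$-module $\Sigma(R)$ to each monad $R$ and, functorially, a natural transformation $f_*\colon\Sigma(R)\to\Sigma(S)$ to each monad morphism $f\colon R\to S$, such that
\[
 f_*(m[\sigma])=(f_*m)[f\circ\sigma].
\]
Small limits and colimits of signatures are computed pointwise. A \emph{subsignature} is a family of submodules stable under the maps $f_*$, and a \emph{quotient} is the target of a surjective morphism of signatures. We write $\Theta$ for the signature $R\mapsto R$ and $*$ for the final signature. Given a set $Y$, a functor $F\colon\Set\to\Set$, and signatures $\Sigma$ and $\Psi$, we have signatures
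\[
 \Sigma^{(Y)}(R)=\Sigma(R)(-+Y),\qquad
 (F\cdot\Psi)(R)=F\circ\Psi(R),\qquad
 (\Sigma\cdot\Psi)(R)=\Sigma(R)\circ\Psi(R).
\]
In the first one, substitution leaves the variables of $Y$ fixed. In the other two, it acts through $\Psi(R)$. Any functor from monads to sets, such as $R\mapsto R(Y)$, is regarded as a signature whose values are constant modules.

A \emph{model} of $\Sigma$ is a monad $R$ with a linear \emph{action} $r\colon\Sigma(R)\to R$. A morphism $(R,r)\to(S,s)$ is a monad morphism $f$ with $f\circ r=s\circ f_*$. The initial model, if there is one, is denoted by $\hat\Sigma$.

We use two known facts. The first is that every monad on $\Set$ preserves injections \cite[Section~IV]{AMBL12}; accordingly, we regard $R(X)$ as a subset of $R(X')$ when $X\subseteq X'$. The second is the following analogue of Lambek's Lemma.

\begin{lem}[{\cite[Lemma~5.4]{AHLM21}}]
\label{lem:lambek}
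If $(R,r)$ is an initial model of $\Sigma$, then $[\eta,r]\colon\Id+\Sigma(R)\to R$ is bijective.
\end{lem}

\subsection{Limits and submodels}

\begin{lem}
\label{lem:limits}
Let $(R_i,r_i)_i$ be a diagram of models, not necessarily small. If $L(X)=\lim_i R_i(X)$ is in bijection with a small set for every $X$, then $L$ is a model, and the projections $\pi_i\colon L\to R_i$ are morphisms of models.
\end{lem}

\begin{proof}
Variables and substitution are defined componentwise. The action sends $m\in\Sigma(L)(X)$ to the family $\bigl(r_i((\pi_i)_*m)\bigr)_i$. This family is compatible because the diagram consists of morphisms of models, and it depends linearly on $m$.
\end{proof}

\begin{defi}
A \emph{submonad} of $R$ is a family of subsets $A(X)\subseteq R(X)$ which contains the variables and is such that $t[\sigma]\in A(X)$ for all $t\in A(Y)$ and $\sigma\colon Y\to A(X)$. A \emph{submodel} of $(R,r)$ is a submonad $i\colon A\hookrightarrow R$ such that $r\circ i_*$ takes its values in $A$. A model is \emph{minimal} if it has no proper submodel.
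\end{defi}

A submodel is a model, and its inclusion is a morphism. Conversely, the image of an injective morphism is a submodel. Any intersection of submodels is a submodel, so each model $R$ has a least submodel $R^\circ$, which is minimal.

\begin{lem}
\label{lem:minimal}
Let $(R,r)$ be a minimal model.
\begin{enumerate}
\item There is at most one morphism from $R$ to any model.
\item Every term of $R$ is a variable or lies in the image of $r$.
\end{enumerate}
\end{lem}

\begin{proof}
Two morphisms $f,g\colon(R,r)\to(S,s)$ agree on a submonad $i\colon A\hookrightarrow R$. It is a submodel, since $f\,r\,i_*=s\,(fi)_*=s\,(gi)_*=g\,r\,i_*$. For the second point, the variables and the values of $r$ together form a submonad, by linearity of $r$, and this submonad is clearly a submodel.
\end{proof}

\section{Syntax}
\label{s:syntax}

\subsection{A characterisation of representable signatures}

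In order to cover equations at the same time, we consider suitable classes of models, regarded as full subcategories.

\begin{defi}
A class $\KK$ of models of $\Sigma$ is \emph{closed} if it contains every model which has a jointly injective family of morphisms, of any size, into members of $\KK$.

A term of a model $S\in\KK$ is \emph{essential} (relative to $\KK$) if it lies in the image of every morphism $R\to S$ with $R\in\KK$. When no class is mentioned, $\KK$ is the class of all models.
\end{defi}

\begin{exa}[Equations]
\label{ex:equations}
Let $E$ assign an $R$-module $E(R)$ to each model $R$, functorially. An \emph{equation} with source $E$ is a pair of linear maps $e_1,e_2\colon E(R)\to R(-+Y)$, natural in the model $R$, for some set $Y$; compare \cite[Section~4]{AHLM19}. For any morphism $f\colon R\to S$ we have $f\circ e_k=e_k\circ E(f)$. Hence the models in which $e_1=e_2$, for all equations of a given family, form a closed class.
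\end{exa}

\begin{thm}
\label{thm:criterion}
A signature $\Sigma$ is representable if and only if, for every set $X$, there is a cardinal $\lambda_X$ such that every model has at most $\lambda_X$ essential terms over $X$. In that case, the least such cardinal is $|\hat\Sigma(X)|$.

More generally, a closed class $\KK$ has an initial object if and only if the same condition holds relative to $\KK$.
\end{thm}

\begin{proof}
Suppose that $I$ is initial in $\KK$. The essential terms of $S\in\KK$ lie in the image of $I\to S$, so $|I(X)|$ is a bound. It is attained by $I$ itself, since every morphism into $I$ has a section.

Conversely, suppose that bounds $\lambda_X$ exist; we may take them infinite. Let $L(X)$ be the possibly large set of families $t=(t_S)_{S\in\KK}$, with $t_S\in S(X)$, such that $f(t_R)=t_S$ for every morphism $f\colon R\to S$ in $\KK$. Each component $t_S$ of such a family is essential.

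We claim that $|L(X)|\le\lambda_X$. Otherwise, choose a subset $D\subseteq L(X)$ of cardinality $\lambda_X^+$ and, for each pair of distinct elements of $D$, a member of $\KK$ at which they differ. This is a small family of models. Its product $S$ is a model by Lemma~\ref{lem:limits}, and belongs to $\KK$. The terms $t_S$, for $t\in D$, are separated by the projections of $S$. Thus $S$ has more than $\lambda_X$ essential terms over $X$, a contradiction.

By Lemma~\ref{lem:limits} again, $L$ is a model. Its projections are jointly injective, so $L$ and $L^\circ$ belong to $\KK$. The model $L^\circ$ has a morphism to each member of $\KK$, and this morphism is unique by Lemma~\ref{lem:minimal}.
\end{proof}

\begin{cor}
\label{cor:minimal}
Suppose that, for each $X$, the cardinals $|R(X)|$ are bounded as $R$ ranges over the minimal models of $\Sigma$. Then every closed class of models has an initial object. Conversely, if $\Sigma$ is representable and $f_*$ is surjective whenever $f$ is, then such bounds exist.
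\end{cor}

\begin{proof}
The essential terms of $S$ lie in $S^\circ$, which gives the first claim. Under the hypothesis of the second, the image of any morphism of models is a submodel, so every minimal model is a quotient of $\hat\Sigma$.
\end{proof}

\subsection{Colimits of representable signatures}

We write $\PP$ for the covariant powerset functor.

\begin{nonexample}[Coproducts]
\label{nex:coproduct}
Let $\Sigma(R)(X)=R(\emptyset)\times\PP(R(X))$. The module $\Sigma(\Id)$ is empty. Hence the initial monad $\Id$ is a model, and it is the initial one. The signature $*$ of one constant is representable too, with syntax $\Maybe=\Id+1$.

However, $\Sigma+*$ is not representable. In an initial model $R$, the set $R(\emptyset)$ would be nonempty, so Lemma~\ref{lem:lambek} would give an injection $\PP(R(X))\to R(X)$.
\end{nonexample}

\begin{nonexample}[Coequalizers]
\label{nex:coequalizer}
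Let $\Comm(R)$ be the set of terms of $R(2)$ which are invariant under exchanging the two variables, and put
\[
 \Upsilon=\Theta^2+\Comm\times(\PP\cdot\Theta).
\]
The initial model of $\Theta^2$ is the monad $B$ of binary trees. Looking at the leftmost leaf, we see that $\Comm(B)$ is empty. Hence $B$ is also the initial model of $\Upsilon$.

Let $\Sigma$ be the coequalizer of the identity of $\Upsilon$ and the automorphism which exchanges the factors of $\Theta^2$. In every model $R$ of $\Sigma$, the binary operation yields an element of $\Comm(R)$. As before, Lemma~\ref{lem:lambek} shows that $\Sigma$ is not representable.
\end{nonexample}

\begin{rem}
The signature $\Upsilon$ does not preserve the surjection from $B$ to the monad of unordered binary trees. Thus the ``epi-signature'' hypothesis of \cite[Lemma~7.5]{AHLM21} is needed, and it does not follow from the axiom of choice, contrary to the comment after Definition~7.3 there. The main theorem of that paper is unaffected, since it applies the lemma to algebraic signatures only.
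\end{rem}

\section{Subpresentations of signatures}
\label{s:subpres}

We now describe a class of representable signatures which is stable under all the usual constructions. The letter $\kappa$ denotes an infinite regular cardinal.

\begin{defi}
A functor $F\colon\Set\to\Set$ is \emph{$\kappa$-ary} if every element of $F(X)$ comes from $F(X_0)$ for some $X_0\subseteq X$ with $|X_0|<\kappa$. A signature is \emph{$\kappa$-algebraic} if it has the form
\begin{equation}
\label{eq:algebraic}
 \Upsilon=\coprod_{i\in I}\ \prod_{j\in J_i}\Theta^{(Y_{ij})},\qquad |J_i|<\kappa,\quad |Y_{ij}|<\kappa .
\end{equation}
\end{defi}

For $\kappa=\aleph_0$, these are the algebraic signatures of \cite{AHLM21}.

\begin{defi}
A \emph{$\kappa$-subpresentation} of $\Sigma$ consists of a $\kappa$-algebraic signature $\Upsilon$ and, for each $\kappa$-ary monad $R$, a submodule and a surjective linear map
\[
 \Upsilon(R)\supseteq\Phi(R)\xrightarrow{\ q_R\ }\Sigma(R),
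\]
both natural in the $\kappa$-ary monad $R$. We call $\Sigma$ \emph{subpresentable} if it has a $\kappa$-subpresentation for all sufficiently large $\kappa$.
\end{defi}

The submodule $\Phi(R)$ expresses an arbitrary side condition on the arguments of the operations. Nothing is required of monads which are not $\kappa$-ary. Every presentable signature is subpresentable, with $\Phi=\Upsilon$.

\begin{thm}
\label{thm:subpres}
Suppose that $\Sigma$ has a $\kappa$-subpresentation, with $\Upsilon$ as in \eqref{eq:algebraic}. Then every minimal model $R$ of $\Sigma$ is $\kappa$-ary and satisfies
\[
 |R(X)|\le(2+|I|+|X|)^\kappa .
\]
In particular, every subpresentable signature is representable.
\end{thm}

We prove this in Section~\ref{s:proof-subpres}. Together with Corollary~\ref{cor:minimal} and Example~\ref{ex:equations}, it gives:

\begin{cor}
\label{cor:equations}
For any subpresentable signature and any family of equations, the category of models which satisfy these equations has an initial object.
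\end{cor}

\begin{prop}
\label{prop:closure}
Subpresentable signatures are closed under subsignatures, quotients, small limits, and small colimits. If $\Sigma$ and $\Psi$ are subpresentable, then so are $\Sigma^{(Y)}$ for any set $Y$, the composite $\Sigma\cdot\Psi$, and $F\cdot\Psi$ for any functor $F$ which is $\kappa$-ary for some $\kappa$.
\end{prop}

The proof uses the following lemma, which will be needed again later.

\begin{lem}
\label{lem:ary}
Subfunctors and quotients of $\kappa$-ary functors are $\kappa$-ary. If $\Sigma$ has a $\kappa$-subpresentation and $R$ is $\kappa$-ary, then $\Sigma(R)$ is $\kappa$-ary.
\end{lem}

\begin{proof}
The case of quotients is clear. Let $G$ be a subfunctor of a $\kappa$-ary functor $F$, and let $u\in G(X)$; we may assume $X\neq\emptyset$. Then $u$ comes from some $v\in F(X_0)$ with $0<|X_0|<\kappa$. Renaming along a retraction $X\to X_0$ sends $u$ to $v$, so $v\in G(X_0)$. Finally, $\Upsilon(R)$ is $\kappa$-ary by regularity of $\kappa$, hence so are $\Phi(R)$ and $\Sigma(R)$.
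\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:closure}]
Take $\kappa$ so large that all the given signatures have $\kappa$-subpresentations, that $Y$ and the indexing sets have cardinality below $\kappa$, and that $F$ is $\kappa$-ary.

For a quotient we compose $q$ with the projection, and for a subsignature we take its inverse image under $q$. Coproducts, products of fewer than $\kappa$ factors, and the operation $(-)^{(Y)}$ preserve injections, surjections, and $\kappa$-algebraic signatures; for products, the last point follows from distributivity. Limits are subsignatures of products, and colimits are quotients of coproducts.

If $G$ is a $\kappa$-ary functor, the linear map
\[
 \coprod_{\lambda<\kappa}G(\lambda)\times\Psi(R)^\lambda\longrightarrow G\circ\Psi(R),\qquad (m,g)\longmapsto G(g)(m),
\]
is surjective. Taking $G=F$ settles the case of $F\cdot\Psi$. For $\Sigma\cdot\Psi$ we take $G=\Sigma(R)$, which is allowed by Lemma~\ref{lem:ary}. It remains to find a $\kappa$-subpresentation of $R\mapsto\Sigma(R)(\lambda)$. This is a quotient of $R\mapsto\Phi(R)(\lambda)$, which embeds in $\Upsilon^{(\lambda)}$ by renaming along $\lambda\to X+\lambda$.
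\end{proof}

\section{Proof of Theorem~\ref{thm:subpres}}
\label{s:proof-subpres}

Let $(R,r)$ be a minimal model. Put $\mu=(2+|I|)^\kappa$, so that $\mu>\kappa$ and $\mu^\kappa=\mu$. We proceed in three steps.

\smallskip
\emph{Step 1: $R$ is $\kappa$-ary.}
Let $R_\kappa(X)$ be the union of the sets $R(X_0)$ for $X_0\subseteq X$ with $|X_0|<\kappa$. By regularity, $R_\kappa$ is a $\kappa$-ary submonad of $R$. By Lemma~\ref{lem:ary}, the functor $\Sigma(R_\kappa)$ is $\kappa$-ary, so the natural transformation $\Sigma(R_\kappa)\to\Sigma(R)\to R$ takes its values in $R_\kappa$. Thus $R_\kappa$ is a submodel, and $R_\kappa=R$. All submonads of $R$ are then $\kappa$-ary as well.

\smallskip
\emph{Step 2: counting.}
Call a submonad $A\subseteq R$ \emph{slim} if it is generated by at most $\mu$ terms $g\in R(\lambda_g)$, where each $\lambda_g$ is a cardinal below $\kappa$. The elements of $A(X)$ are then the values of the well-founded trees in which each node is either a leaf labelled in $X$, or is labelled by a generator $g$ and has $\lambda_g$ children. Indeed, these values lie in $A$, and they form a submonad, as one sees by grafting trees. Such a tree is a partial labelling of the set of finite sequences in $\kappa$. Therefore
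\begin{equation}
\label{eq:slim}
 |A(X)|\le(\mu+|X|)^\kappa=(2+|I|+|X|)^\kappa .
\end{equation}
In particular, for $\lambda<\kappa$, the subset $\Upsilon(A)(\lambda)$ of $\Upsilon(R)(\lambda)$ has at most $|I|\cdot\mu^\kappa\le\mu$ elements.

\smallskip
\emph{Step 3: $R$ is slim.}
By recursion on $\alpha\le\kappa$, let $A_\alpha$ be the submonad generated by the terms
\[
 r(q_R(u)),\qquad u\in\Phi(R)(\lambda)\cap\Upsilon(A_\beta)(\lambda),\quad\beta<\alpha,\quad\lambda<\kappa .
\]
By Step~2 and induction, each $A_\alpha$ is slim. The union of the increasing chain $(A_\alpha)_{\alpha<\kappa}$ is a submonad, because its members are $\kappa$-ary and $\kappa$ is regular. This union is therefore $A:=A_\kappa$.

We show that $i\colon A\hookrightarrow R$ is a submodel. Since $\Sigma(A)$ is $\kappa$-ary, it suffices to check that $r(i_*m)\in A(\lambda)$ for $m\in\Sigma(A)(\lambda)$ and $\lambda<\kappa$. Write $m=q_A(u)$ with $u\in\Phi(A)(\lambda)\subseteq\Phi(R)(\lambda)$. As $u$ has fewer than $\kappa$ components, it lies in $\Upsilon(A_\beta)(\lambda)$ for some $\beta<\kappa$. Hence $r(i_*m)=r(q_R(u))$ belongs to $A_{\beta+1}(\lambda)$.

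By minimality, $A=R$, and \eqref{eq:slim} is the required bound. Representability follows from Corollary~\ref{cor:minimal}.\qed

\section{A converse of Lambek's Lemma}
\label{s:lambek}

In this section we make no assumption of size, and we ask whether representability can be read off a single model. Minimality expresses that a model has ``no junk''. The other half of the slogan is the following.

\begin{defi}
A model $(R,r)$ is \emph{confusion-free} if $[\eta,r]\colon X+\Sigma(R)(X)\to R(X)$ is injective for every nonempty set $X$.
\end{defi}

\begin{defi}
\label{def:separated}
A signature $\Sigma$ is \emph{separated} if the following holds. Let $p\colon T\to R$ be a monad morphism, and let $M_1,M_2$ be submonads of $T$ such that $p$ is injective on the subfunctor $M_1\cup M_2$. Then, for every nonempty $X$, the map $p_*$ is injective on the union of the images of $\Sigma(M_1)(X)$ and $\Sigma(M_2)(X)$ in $\Sigma(T)(X)$.
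\end{defi}

Taking $M_1=M_2=T$, we see that a separated signature sends injective monad morphisms to maps which are injective over nonempty sets. The definition extends this property to unions of two submonads, on which $\Sigma$ cannot be evaluated.

\begin{thm}
\label{thm:lambek}
For a separated signature $\Sigma$, the following are equivalent:
\begin{enumerate}
\item $\Sigma$ is representable;
\item $\Sigma$ has a model $(R,r)$ such that $[\eta,r]\colon\Id+\Sigma(R)\to R$ is bijective;
\item $\Sigma$ has a confusion-free model.
\end{enumerate}
Moreover, the least submodel of any confusion-free model is initial. In particular, a model is initial if and only if it is minimal and confusion-free.
\end{thm}

The proof occupies Section~\ref{s:proof-lambek}. As a first consequence, fragments of a syntax are again syntaxes.

\begin{cor}
\label{cor:fragment}
A separated subsignature $\Sigma$ of a representable signature $\Psi$ is representable, and the canonical morphism $\hat\Sigma\to\hat\Psi$ is injective.
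\end{cor}

\begin{proof}
By Lemma~\ref{lem:lambek}, restricting the action makes $\hat\Psi$ a confusion-free model of $\Sigma$.
\end{proof}

Separated signatures are plentiful. Recall that an endofunctor $H$ of $[\Set,\Set]$ with a pointed strength induces a signature $\tilde H$, for which $\tilde H(R)$ has underlying functor $H(R)$ and $f_*=H(f)$ \cite[Section~3]{AHLM21}.

\begin{prop}
\label{prop:separated}
\leavevmode
\begin{enumerate}
\item Suppose that, for each nonempty $X$, the functor $R\mapsto\Sigma(R)(X)$ sends binary intersections of submonads to pullbacks. Then $\Sigma$ is separated.
\item If $H$ has a pointed strength and preserves monomorphisms, then $\tilde H$ is separated.
\item The signature $F\cdot\Theta$ is separated for every functor $F\colon\Set\to\Set$.
\item Separated signatures are closed under subsignatures, small limits, small coproducts, and the operations $(-)^{(Y)}$.
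\end{enumerate}
\end{prop}

\begin{proof}
Let $p$, $M_1$, $M_2$, and $X$ be as in Definition~\ref{def:separated}, and put $U=M_1\cup M_2$.

(1) The morphism $p$ identifies $M_1$ and $M_2$ with two submonads of $R$, and $M_1\cap M_2$ with their intersection. So two elements of $\Sigma(M_1)(X)$ and $\Sigma(M_2)(X)$ with the same image in $\Sigma(R)(X)$ come from one element of $\Sigma(M_1\cap M_2)(X)$. They then have the same image in $\Sigma(T)(X)$. The same argument applies to the pairs $(M_1,M_1)$ and $(M_2,M_2)$.

(2) Both images lie in the image of $H(U)(X)$, and $H(U)(X)\to H(R)(X)$ is injective.

(3) The injection $U(X)\to R(X)$ has a nonempty domain, so it has a retraction and is preserved by $F$. We conclude as in (2).

(4) The condition passes to subsignatures and to $\Sigma^{(Y)}$, and for products and coproducts it is checked componentwise.
\end{proof}

Without a hypothesis on the signature, Theorem~\ref{thm:lambek} fails, even for minimal models.

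\begin{nonexample}
\label{nex:lambek}
Say that a monad $R$ \emph{has a constant} if some term of $R(1)$ has the same image under the two renamings $R(1)\to R(2)$. This property passes from the source of a monad morphism to its target. Hence, writing $\PP^+$ for the nonempty powerset functor, we obtain a signature by setting
\[
 \Sigma(R)=\begin{cases}
 * & \text{if $R$ has a constant},\\
 \PP^+\circ R & \text{otherwise},
 \end{cases}
\]
where $f_*$ is $\PP^+f$ or the unique map to the final module.

The monad $\Maybe$ has a constant, and it is a model with $\Id+\Sigma(\Maybe)=\Maybe$. This model is minimal. Indeed, if $A$ is a submodel, then $\Sigma(A)(1)$ is nonempty, so $A(1)$ contains the extra point. Thus $A$ has a constant and $\Sigma(A)=*$, so every $A(X)$ contains the extra point.

Nevertheless, $\Sigma$ is not representable. The monad $\PP^+$ has no constant, and union makes it a model. An initial model $R$ would map to $\PP^+$, and so would have no constant. Lemma~\ref{lem:lambek} would then give $R(1)\cong1+\PP^+(R(1))\cong\PP(R(1))$.
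\end{nonexample}

\section{Proof of Theorem~\ref{thm:lambek}}
\label{s:proof-lambek}

The main task is to show that a morphism $p\colon T\to R$ of minimal models is injective when $R$ is confusion-free. We would like to argue by induction on terms. The obstacle is that $\Sigma$ can be applied only to monads, and the submonad generated by the arguments of an operation contains terms of unbounded complexity, obtained by substituting these arguments into each other. We get around this by placing a \emph{guard} on each variable, which blocks such substitutions.

\subsection{Guards}

\begin{defi}
A monad is \emph{ideal} if its unit is injective and $t[\sigma]$ is a variable only when $t$ is. A morphism of ideal monads is \emph{ideal} if it sends non-variables to non-variables.
\end{defi}

Let $T$ be an ideal monad. We regard each set $Z$ as a subset of the free Eilenberg--Moore algebra $T(Z)$. For a $T$-algebra $W$, a term $a\in T(Y)$, and a family $\vec w\colon Y\to W$, we write $a(\vec w)\in W$ for the value of $a$ at $\vec w$.

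We shall build monads from classes of $T$-algebras with extra operations, using two standard facts. If every set generates a free algebra in such a class, these free algebras form a monad, in which substitution by $\sigma$ is the homomorphism extending $\sigma$. A functor between two such classes which preserves underlying sets and maps induces a monad morphism in the opposite direction, given by the homomorphisms which fix the generators.

\begin{defi}
A \emph{guarded algebra} is a $T$-algebra $W$ with an element $\bot$ and a map $h\colon W\to W$ such that
\[
 h(\bot)=\bot,\qquad h(h(w))=\bot,\qquad h(a(\vec w))=\bot\quad\text{whenever $a$ is not a variable}.
\]
\end{defi}

Let $hZ$ be a copy of $Z$, with elements written $hz$, and put
\[
 T^h(Z)=T\bigl(Z+hZ+\{\bot\}\bigr).
\]
Define $h(z)=hz$ for $z\in Z$, and $h(t)=\bot$ for all other $t$. Since $T$ is ideal, this is a guarded algebra. It is free on $Z$: for a map $f$ from $Z$ to a guarded algebra, the $T$-homomorphism given by $z\mapsto f(z)$, $hz\mapsto h(f(z))$, and $\bot\mapsto\bot$ commutes with $h$ by the three axioms. Thus $T^h$ is a monad, and the inclusion $j\colon T\to T^h$ is a monad morphism. For $e\in\Sigma(T)(X)$, we put
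\[
 e^h=(j_*e)[x\mapsto hx]\ \in\Sigma(T^h)(X).
\]

We want to recover $e$ from $e^h$. We cannot simply interpret $h$ as the identity, since this would violate the axioms. Instead, we adjoin a key which opens the guard.

\begin{defi}
A \emph{keyed algebra} is a guarded algebra $W$ with a map $k\colon W\to W$ such that $\pi:=h\circ k$ is an endomorphism of the $T$-algebra $W$, and
\[
 \pi(\bot)=\bot,\qquad k\circ\pi=k,\qquad \pi\circ k=\pi .
\]
\end{defi}

In a keyed algebra, $\pi$ is idempotent, as $\pi\pi=hk\pi=hk=\pi$.

\begin{lem}
\label{lem:keyed}
Every set $Z$ generates a free keyed algebra $T^k(Z)$. As a $T$-algebra, it is free on a set which contains the elements $z$ and $\pi(z)$, for $z\in Z$, and these elements are pairwise distinct.
\end{lem}

\begin{proof}
Let $\pi Z$ and $\pi hZ$ be two further copies of $Z$, and put
\[
 P=\pi Z+\pi hZ+\{\bot\},\qquad
 V=Z+hZ+P+\{\langle l\rangle\mid l\in T(P)\},\qquad
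 T^k(Z)=T(V).
\]
Here $\langle l\rangle$ is a new generator, distinct from the element $l$ of $T(P)\subseteq T(V)$. Let $\pi\colon T(V)\to T(P)\subseteq T(V)$ be the $T$-homomorphism which fixes $P$ and is given on the other generators by
\[
 z\mapsto\pi z,\qquad hz\mapsto\pi hz,\qquad\langle l\rangle\mapsto l .
\]
It fixes $T(P)$, and so it is idempotent. Define
\[
 k(t)=\langle\pi(t)\rangle,\qquad
 h(t)=\begin{cases}
 hz&\text{if $t=z\in Z$},\\
 l&\text{if $t=\langle l\rangle$},\\
 \bot&\text{otherwise}.
 \end{cases}
\]
Since $T$ is ideal, each element of $T(P)$ either belongs to $P$ or is a non-variable of $T(V)$. The values of $h$ lie in $hZ\cup T(P)$, so $h$ sends them to $\bot$. The other two axioms for $h$ hold as in $T^h$. The equalities $hk=\pi$, $\pi(\bot)=\bot$, $k\pi=k$, and $\pi k=\pi$ follow directly from the definitions. Thus $T(V)$ is a keyed algebra.

Let $W$ be a keyed algebra and $f\colon Z\to W$ a map. Since $\langle l\rangle=k(l)$, a homomorphism $g$ extending $f$ must satisfy
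\begin{gather*}
 g(hz)=h(f(z)),\qquad g(\pi z)=\pi(f(z)),\qquad g(\pi hz)=\pi(h(f(z))),\\
 g(\bot)=\bot,\qquad g(\langle l\rangle)=k(g(l)).
\end{gather*}
These formulas define a unique $T$-homomorphism, first on $T(P)$ and then on $T(V)$. We check that it commutes with $k$ and $h$.

The elements of $g(P)$ are fixed by $\pi$, so $\pi(g(l))=g(l)$ for all $l\in T(P)$. The $T$-homomorphisms $g\pi$ and $\pi g$ agree on $Z+hZ+P$. They also agree on $\langle l\rangle$, because $\pi(k(g(l)))=\pi(g(l))=g(l)$. Hence $g\pi=\pi g$, and
\[
 g(k(t))=k(g(\pi(t)))=k(\pi(g(t)))=k(g(t)).
\]
The equality $g(h(t))=h(g(t))$ holds by definition for $t\in Z$. For $t=\langle l\rangle$, it reads $g(l)=\pi(g(l))$. In all other cases, $g(t)$ is $\bot$, or a value of $h$, or a value of a non-variable term, so both sides are $\bot$.
\end{proof}

\begin{lem}
\label{lem:guard}
If $\Sigma$ is separated, $T$ is ideal, and $X$ is nonempty, then the map $e\mapsto e^h$ is injective on $\Sigma(T)(X)$.
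\end{lem}

\begin{proof}
The free $T$-algebra with an idempotent endomorphism $\pi$ on a set $Z$ is $T^\pi(Z)=T(Z+\pi Z)$. Let $j'\colon T\to T^\pi$ be the inclusion. We have monad morphisms
\[
 u\colon T^h\to T^k,\qquad v\colon T^\pi\to T^k,\qquad w\colon T^\pi\to T .
\]
They arise because a keyed algebra is guarded, a keyed algebra has the idempotent endomorphism $hk$, and any $T$-algebra has the identity as an idempotent endomorphism. We have $uj=vj'$ and $wj'=\mathrm{id}$. By Lemma~\ref{lem:keyed}, each component of $v$ is the image of an injection under $T$. Thus $v$ is injective, and so is $v_*$ on $\Sigma(T^\pi)(X)$.

Put $e^\pi=(j'_*e)[x\mapsto\pi x]$. Then $w_*(e^\pi)=e$. Since substitution in $T^k$ commutes with $h$, we also have
\[
 \bigl(u_*(e^h)\bigr)[x\mapsto k(x)]
 =\bigl((uj)_*e\bigr)[x\mapsto h(k(x))]
 =v_*(e^\pi).
\]
So $e^h$ determines $v_*(e^\pi)$, hence $e^\pi$, hence $e$.
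\end{proof}

\subsection{Supports}

We can now say what it means for an operation to take its arguments in a subfunctor which is not a submonad. A subfunctor of $T$ is \emph{pointed} if it contains the variables. Given a submonad $A$ of $T$, a subfunctor $C$ of $T$ is \emph{$A$-stable} if $a[\theta]\in C(X)$ for all $a\in A(Y)$ and $\theta\colon Y\to C(X)$.

\begin{defi}
\label{def:supported}
Let $B$ be a pointed subfunctor of $T$. An element $e\in\Sigma(T)(X)$ is \emph{supported by $B$} if
\[
 e=(i_*m)[\sigma]
\]
for some submonad $i\colon A\hookrightarrow T$, some pointed $A$-stable subfunctor $C\subseteq B$, some $m\in\Sigma(A)(Y)$, and some $\sigma\colon Y\to C(X)$.
\end{defi}

\begin{lem}
\label{lem:support}
Let $\Sigma$ be separated, and let $p\colon T\to R$ be an ideal morphism which is injective on a pointed subfunctor $B$. Then, for nonempty $X$, the map $p_*$ is injective on the elements of $\Sigma(T)(X)$ which are supported by $B$.
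\end{lem}

\begin{proof}
Let $e=(i_*m)[\sigma]$, with $A$ and $C$ as in Definition~\ref{def:supported}. For each set $Z$, let $M(Z)$ be the least subset of $T^h(Z)$ which is closed under the operations $\vec w\mapsto a(\vec w)$, for $a$ in $A$, and which contains
\[
 Z\cup C\bigl(hZ+\{\bot\}\bigr).
\]
Since $C$ is a pointed $A$-stable subfunctor, we have
\begin{equation}
\label{eq:inside}
 M(Z)\subseteq C\bigl(Z+hZ+\{\bot\}\bigr)\subseteq B\bigl(Z+hZ+\{\bot\}\bigr).
\end{equation}

We claim that $M$ is a submonad of $T^h$. Let $\theta\colon Z\to M(Z')$. Substitution by $\theta$ is a homomorphism of guarded algebras $T^h(Z)\to T^h(Z')$. It maps $hZ+\{\bot\}$ into $hZ'+\{\bot\}$, since all values of $h$ lie in the latter set. It therefore acts on $T(hZ+\{\bot\})$ as a renaming, and maps $C(hZ+\{\bot\})$ into $C(hZ'+\{\bot\})$. It also maps $Z$ into $M(Z')$ and commutes with the operations of $A$. So it maps $M(Z)$ into $M(Z')$, as claimed.

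The morphism $ji\colon A\to T^h$ factors through $M$. Moreover,
\[
 e^h=\bigl((ji)_*m\bigr)[\sigma'],
\]
where $\sigma'(y)$ is $\sigma(y)$ renamed along $x\mapsto hx$, so that $\sigma'(y)\in C(hX+\{\bot\})\subseteq M(X)$. Hence $e^h$ lies in the image of $\Sigma(M)(X)$.

Now let $e_1$ and $e_2$ be supported by $B$, with $p_*e_1=p_*e_2$, and let $M_1$ and $M_2$ be the corresponding submonads of $T^h$. As $p$ is ideal, restriction along $p$ turns guarded $R$-algebras into guarded $T$-algebras. This yields a monad morphism $p^h\colon T^h\to R^h$, whose component at $Z$ is the component of $p$ at $Z+hZ+\{\bot\}$. By \eqref{eq:inside}, it is injective on $M_1\cup M_2$. Furthermore,
\[
 (p^h)_*(e_1^h)=(p_*e_1)^h=(p_*e_2)^h=(p^h)_*(e_2^h).
\]
Since $\Sigma$ is separated, $e_1^h=e_2^h$. Lemma~\ref{lem:guard} gives $e_1=e_2$.
\end{proof}

\subsection{Induction on terms}

\begin{lem}
\label{lem:main}
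Let $\Sigma$ be separated, and let $p\colon(T,\tau)\to(R,r)$ be a morphism between minimal models. If $R$ is confusion-free, then $p$ is injective.
\end{lem}

\begin{proof}
We proceed in four steps.

\smallskip
\emph{Step 1: $T$, $R$, and $p$ are ideal.}
The unit of $R$ is injective, and no value of $r$ is a variable. Applying $p$, we see that the same holds for $T$ and $\tau$. By Lemma~\ref{lem:minimal}, the non-variables of either model are therefore exactly the values of its action. These are stable under substitution and preserved by $p$.

\smallskip
\emph{Step 2: adding one layer of operations.}
For a pointed subfunctor $B$ of $T$, put
\[
 B^+(X)=X\cup\{\tau(e)\mid e\in\Sigma(T)(X)\text{ is supported by }B\}.
\]
Supported elements are stable under renaming, so $B^+$ is a pointed subfunctor. It depends monotonically on $B$.

Suppose that $p$ is injective on $B$. We show that it is injective on $B^+$. Let $X$ be nonempty. By Step~1, $p$ is injective on variables and never identifies a variable with a value of $\tau$. If $p(\tau(e_1))=p(\tau(e_2))$, with $e_1$ and $e_2$ supported by $B$, then $r(p_*e_1)=r(p_*e_2)$. Since $R$ is confusion-free, $p_*e_1=p_*e_2$, and Lemma~\ref{lem:support} gives $e_1=e_2$. The case $X=\emptyset$ follows by naturality from the inclusion $B^+(\emptyset)\subseteq B^+(1)$.

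\smallskip
\emph{Step 3: a fixed point.}
Consider the pointed subfunctors $B$ such that $B\subseteq B^+$ and $p$ is injective on $B$. The subfunctor of variables is one of them. They are closed under unions of nonempty chains and, by Step~2, under $B\mapsto B^+$. By Zorn's Lemma there is a maximal one, which we call $B$. It satisfies $B^+=B$.

\smallskip
\emph{Step 4: the fixed point is all of $T$.}
Define
\[
 A(Y)=\{a\in T(Y)\mid a[\sigma]\in B(X)\text{ for all $X$ and all }\sigma\colon Y\to B(X)\}.
\]
By associativity of substitution, this is a submonad $i\colon A\hookrightarrow T$. By construction, $B$ is $A$-stable, and taking $\sigma=\eta$ shows that $A\subseteq B$.

Let $m\in\Sigma(A)(Y)$ and $\sigma\colon Y\to B(X)$. Then $(i_*m)[\sigma]$ is supported by $B$, so
\[
 \tau(i_*m)[\sigma]=\tau\bigl((i_*m)[\sigma]\bigr)\in B^+(X)=B(X).
\]
This proves that $\tau(i_*m)\in A(Y)$, that is, $A$ is a submodel. As $T$ is minimal, $A=B=T$, and $p$ is injective.
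\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lambek}]
Lemma~\ref{lem:lambek} shows that (1) implies (2), and clearly (2) implies (3).

Let $R$ be a confusion-free model. Since $\Sigma(R^\circ)\to\Sigma(R)$ is injective over nonempty sets, $R^\circ$ is confusion-free too. Given any model $S$, let $T$ be the least submodel of $R^\circ\times S$. By Lemma~\ref{lem:main}, the projection $T\to R^\circ$ is injective. Its image is a submodel of the minimal model $R^\circ$, so it is an isomorphism. We obtain a morphism $R^\circ\cong T\to S$, which is unique by Lemma~\ref{lem:minimal}. Thus $R^\circ$ is initial, and (3) implies (1).

Finally, an initial model is confusion-free by Lemma~\ref{lem:lambek}, and it is minimal because the inclusion of any submodel has a section.
\end{proof}

\section{Examples of representable signatures}
\label{s:examples}

By Proposition~\ref{prop:closure}, the signatures of the first two examples can be added to any subpresentable signature, and in particular to any presentable one, without losing representability.

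\subsection{Example: Adding infinitary operators}

Let $\PP_c(X)$ be the set of countable subsets of $X$. The signature
\[
 \PP_c\cdot\Theta+\Theta^{(\NN)}
\]
specifies a countable conjunction which ignores order and repetition, together with a quantifier which binds countably many variables. It is subpresentable and separated. It is not presentable, since the value of a presentable signature at $\Id$ is an $\aleph_0$-ary functor, while $\PP_c$ is not.

\subsection{Example: Adding an operator with a side condition}

For $t\in R(X+\{z\})$, write $t[z:=s]$ for the substitution of $s$ for $z$. The sets
\[
 \Idem(R)(X)=\{t\in R(X+\{z\})\mid t[z:=t]=t\}
\]
form a subsignature of $\Theta^{(1)}$. It specifies a binder $\fix$ which applies only to idempotent terms. This signature is subpresentable and separated, but it is covered neither by presentability nor by the theorems based on strength.

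To see this, note that for a monoid $M$, the set $\Idem(M\times-)(\emptyset)$ is the set of idempotents of $M$. Presentable signatures preserve surjections, whereas $\Idem$ does not preserve the one induced by $(\NN,+)\to(\{0,1\},\max)$. Moreover, the functor underlying $\tilde H(R)$ depends only on the functor underlying $R$. The monoids $\mathbb{Z}/2$ and $(\{0,1\},\max)$ give monads with the same underlying functor, but they have one and two idempotents, respectively.

By Corollary~\ref{cor:equations}, we may add $\Idem$ to the signature of the lambda calculus and impose $\beta$, $\eta$, and the equation
\[
 t[z:=\fix(t)]=\fix(t),
\]
whose source is $\Idem$. An initial model exists, although the domain of $\fix$ now depends on the equations which hold in that model.

\subsection{Example: Fragments of a free monad}

For a functor $F$, linear maps $F\circ R\to R$ correspond to natural transformations $F\to R$. Hence $F\cdot\Theta$ is representable exactly when $F$ generates a free monad. In that case, Proposition~\ref{prop:separated} and Corollary~\ref{cor:fragment} show that every subsignature of $F\cdot\Theta$ is representable, and that its syntax is a submonad of the free monad. No bound on the arities of $F$ is needed.

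\section{Conclusion}

\subsection*{Summary}
A signature generates a syntax exactly when the essential terms of its models are bounded in number over each set of variables. This holds for all subpresentable signatures, also in the presence of equations. These are closed under limits and colimits, whereas representable signatures are not even closed under binary coproducts. For separated signatures, the syntax exists exactly when there is a confusion-free model, and it is characterised by having no junk and no confusion.

\subsection*{An open question}
Non-example~\ref{nex:lambek} shows that Theorem~\ref{thm:lambek} needs some hypothesis. For signatures with strength, preservation of monomorphisms by the underlying endofunctor suffices, by Proposition~\ref{prop:separated}. We have not determined whether, for a general signature, it suffices that $f_*$ be injective for every injective monad morphism $f$.

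\end{document}
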